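\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}

\def\E{{\rm E}}
\def\N{{\rm N}}
\def\U{{\rm U}}
\def\IF{{\mathbb I}}
\def\dto{\overset{d}\longrightarrow}
\def\Pto{\overset{P}\longrightarrow}
\def\mc{m_{\rm c}}
\def\mf{m_{\rm f}}
\def\Nc{N_{\rm c}}
\def\Nf{N_{\rm f}}
\def\op{{\rm op}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
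\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Testing for the level of clustering\\ with any number of clusters and many controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The score-variance tests of MacKinnon, Nielsen, and Webb (2023) compare cluster-robust variance estimators at a fine and a coarse level. Their theory requires many coarse clusters, limits the cluster sizes, and fixes the number of regressors. We prove that the wild bootstrap tests are valid for any number of coarse clusters under a Lindeberg condition and a leverage condition. When the fine clusters are comparable, it is enough that the number of pairs of them sharing a coarse cluster diverges. We also obtain the null distribution, and we disprove the form conjectured for it when the number of coarse clusters is fixed. With coarse-level fixed effects, however, the bootstrap test can reject a true null with probability tending to one. We construct a modified test that is valid with few or many coarse clusters, even when the number of controls is proportional to the number of fine clusters.

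\medskip\noindent\textbf{Keywords:} clustered data, cluster-robust variance estimator, fixed effects, many regressors, quadratic forms, wild cluster bootstrap.

\medskip\noindent\textbf{JEL Codes:} C12, C15, C21, C23.
\end{abstract}

\section{Introduction}

A cluster-robust standard error is only as good as the choice of clusters behind it. \citet*{MNW}, hereafter MNW, turn that choice into a testing problem. Their score-variance (SV) statistics compare the variance of the scores estimated at a fine level of clustering with the variance estimated at a coarser level. Their main results are that the statistics are asymptotically normal or chi-squared under the null, and that the wild bootstrap is valid.

These results leave out two common situations. First, the number of coarse clusters, $G$, has to diverge, and no coarse cluster may be too large. Yet the choice of level matters most when coarse clusters are few and large. For fixed $G$, MNW offer only a conjecture. Second, the number of regressors is held fixed. This excludes a growing number of cluster fixed effects, which appear in many of their simulations and in their empirical example.

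Other tests address different settings. \citet{IM} estimate the model separately in each of a fixed number of coarse clusters. \citet{Cai} uses randomization inference with a fixed number of large fine clusters. \citet{Jochmans} tests for correlation within many small groups, and \citet*{DBD} use variation in cluster sizes to test for weak dependence as $G\to\infty$. SV tests continue to be applied, for example by \citet{DLZZ}, but we know of no theory for them beyond that of MNW.

We make three contributions. First, Theorems~\ref{thm:asy} and~\ref{thm:boot} give the null distribution of the SV statistics and establish the validity of the wild bootstrap, with no requirement that $G$ be large and no moments beyond the second. For nonrandom regressors, our assumptions are implied by those of MNW. The fixed-$G$ conjecture turns out to be false.

Second, Theorem~\ref{thm:fail} shows that bootstrap validity does not extend to coarse-level fixed effects, even with independent standard normal disturbances.

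Third, Theorem~\ref{thm:many} provides a test that allows any $G$ and many controls at the same time. Its design conditions can be checked from the regressors: no fine cluster may dominate the statistic, and a certain linear system must be stable. The system is stable whenever no leverage exceeds $0.27$. In the balanced fixed-effects design of Theorem~\ref{thm:fail}, the test works with as few as four observations per cluster. With three, no test based on residuals can detect moderate correlation.

Several of our tools are borrowed. We use Lindeberg replacement for multilinear forms \citep{Rotar} and the two-copies argument of \citet{Hoeffding}. \citet{WangXu} showed, in a two-sample problem, that sign changes can calibrate a quadratic statistic whatever its spectrum. Solving a system in the squared entries of the residual projection goes back to \citet{Rao}; see also \citet*{CJN}. \citet*{CSW} and \citet*{CLG} use this device to remove the diagonal of a quadratic form. Treating the large eigenvalues separately from a normal remainder follows \citet*{KSS}. That paper, \citet{AS}, and \citet{KMWZ} study quadratic forms with many regressors by leave-out methods. The variance estimators of the first two involve the level of the dependent variable. The new element in our test is an unbiased and consistent variance estimator that depends on residuals alone.

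Section~\ref{sec:model} sets out the model, and Section~\ref{sec:tests} reviews the SV tests. Section~\ref{sec:theory} gives the theory for a fixed number of regressors. Section~\ref{sec:many} deals with many controls, and Section~\ref{sec:conc} concludes. The proofs are in Appendix~\ref{sec:proofs}.

\section{The Regression Model with Clustering}
\label{sec:model}

Consider the model
\begin{equation}\label{model}
y=X\beta+u,
\end{equation}
where $X$ is a nonrandom $N\times k$ matrix of rank $k$. The observations fall into fine clusters $j=1,\dots,n$, with data $(y_j,X_j,u_j)$ and sizes $N_j$. These are nested in coarse clusters $g=1,\dots,G$, where $2\le G<n$. The null of no clustering is the case $N_j=1$.

Coarse cluster $g$ contains $n_g$ fine clusters, and $g(j)$ is the coarse cluster containing $j$. We write $j\sim l$ if $j\ne l$ and $g(j)=g(l)$, and $\sum_{j\sim l}$ runs over ordered pairs. A subscript $[g]$ denotes a sum over the fine clusters in $g$.

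The first $k_1$ coefficients are of interest. Let $Z=XQ$ be the matrix of residuals from regressing the first $k_1$ columns of $X$ on the others. The top block of $Q$ is an identity matrix, so $Q^\top Q\succeq I$. With $\hat u$ the OLS residuals, define
\[
\xi_j=X_j^\top u_j,\qquad s_j=Z_j^\top u_j=Q^\top\xi_j,\qquad \hat s_j=Z_j^\top\hat u_j .
\]
Under the null hypothesis, the scores are independent across fine clusters. Let $\Sigma_j=\Var(\xi_j)$ and $\Sigma=\sum_j\Sigma_j$.

Every quantity may depend on $N$, and limits are taken as $N\to\infty$. The symbols $\|\cdot\|$ and $\|\cdot\|_\op$ denote the Euclidean (Frobenius) and operator norms, $\omega_{\min}$ is the smallest eigenvalue, and $\circ$ is the elementwise product. The positive constants $c$ and $C$ do not depend on $N$.

\begin{remark}
With random regressors, our results apply conditionally on $X$. Some restriction of this kind is needed, because the unconditional assumptions of MNW do not by themselves control leverage. To see this, take $k=1$, $N_j=1$, $n_g=2$, and independent standard normal scores. Set $x_j^2=N^{0.9}$ in one coarse cluster chosen at random, set $x_j=1$ elsewhere, and let $u_j=s_j/x_j$. Their assumptions hold. But the two empirical scores in the chosen cluster are nearly equal and of order $N^{0.4}$. They dominate the statistic $\tau_\sigma$ below, which converges in probability to~$1$.
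\end{remark}

\section{The Testing Procedure}
\label{sec:tests}

\subsection{Test Statistics}

Let $\mc=\frac{G}{G-1}\frac{N-1}{N-k}$ and $\mf=\frac{n}{n-1}\frac{N-1}{N-k}$, and write $x\diamond y=\vech(xy^\top+yx^\top)$. The contrast of MNW and its variance estimator are
\[
\hat\theta=\vech\Big(\mc\sum_g\hat s_{[g]}\hat s_{[g]}^\top-\mf\sum_j\hat s_j\hat s_j^\top\Big),\qquad
\hat V=\tfrac12\sum_{j\sim l}(\hat s_j\diamond\hat s_l)(\hat s_j\diamond\hat s_l)^\top .
\]
This $\hat V$ agrees with their formula when their elimination matrix is the Moore--Penrose inverse of the duplication matrix. The SV statistics are
\[
\tau_\sigma=\hat\theta/\hat V^{1/2}\quad(k_1=1)\qquad\text{and}\qquad
\tau_\Sigma=\hat\theta^\top\hat V^{-1}\hat\theta .
\]
We write $\tau$ for either one. The infeasible contrast is $\theta=\frac12\sum_{j\sim l}s_j\diamond s_l$. Set
\[
V=\Var(\theta),\qquad \nu=\omega_{\min}(V)^{1/2},\qquad b(x,y)=V^{-1/2}(x\diamond y),\qquad
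\delta=1-\mf/\mc\in[0,1/G].
\]

\subsection{Bootstrap Implementation}

\begin{algorithm}[Wild cluster bootstrap of MNW]\label{alg:boot}
Draw i.i.d.\ multipliers $v_1,\dots,v_n$, independently of the data, from a fixed distribution with mean $0$, variance $1$, and finite fourth moment. Set $y_j^*=v_j\hat u_j$, regress $y^*$ on $X$, and compute the statistic $\tau^*$ from the new residuals. The $P$~value is $\hat P^*=P^*(\tau^*>\tau)$, where $P^*$ denotes probability given the data.
\end{algorithm}

\section{Asymptotic Theory}
\label{sec:theory}

Define $\zeta_j=\Sigma^{-1/2}\xi_j$, $\zeta=\sum_j\zeta_j$, and
\[
K_j=\Sigma^{-1/2}X_j^\top X_j(X^\top X)^{-1}\Sigma^{1/2},\qquad R_j=Q^\top\Sigma^{1/2}K_j .
\]
Then $\hat s_j=s_j-R_j\zeta$. Thus $\|R_j\|^2$ and $\|R_{[g]}\|^2$ are the mean squared errors of the fine and coarse empirical scores. We shall approximate $V^{-1/2}\hat\theta$ by the following function of $\xi=(\xi_1,\dots,\xi_n)$:
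\begin{equation}\label{T}
T(\xi)=\mc V^{-1/2}\vech\Big(\sum_g(s_{[g]}-R_{[g]}\zeta)(s_{[g]}-R_{[g]}\zeta)^\top-\sum_js_js_j^\top+\delta Q^\top\Sigma Q\Big).
\end{equation}
Let $T^\circ=T(\gamma)$, where the $\gamma_j\sim\N(0,\Sigma_j)$ are independent. Put $\tau^\circ=T^\circ$ when $\tau=\tau_\sigma$, and $\tau^\circ=\|T^\circ\|^2$ when $\tau=\tau_\Sigma$.

\begin{assumption}\label{as:ind}
The $\xi_j$ are independent with mean zero and finite variance, $k$ is fixed, and $\Sigma$ and $V$ are nonsingular.
\end{assumption}

\begin{assumption}\label{as:lind}
For every $\epsilon>0$, $\sum_j\E\big(Y_j\IF(Y_j>\epsilon)\big)\to0$, where
\[
Y_j=\sum_{l:\,l\sim j}\|b(s_j,s_l)\|^2+\|\zeta_j\|^2+\nu^{-2}\|R_{[g(j)]}\|^2\|s_j\|^2 .
\]
\end{assumption}

\begin{assumption}\label{as:lev}
It holds that $\sum_j\|K_j\|^2\to0$, $\sum_j\|R_j\|^2=o(\nu)$, and
\[
\Delta:=\max_g\E\|s_{[g]}\|^2+\sum_g\|R_{[g]}\|^2=O(\nu).
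\]
\end{assumption}

\begin{assumption}\label{as:nondeg}
$\liminf\,\tr\Var(T^\circ)>0$.
\end{assumption}

Assumption~\ref{as:lind} is a Lindeberg condition for the fine clusters. Assumption~\ref{as:lev} makes estimation error negligible at the fine level, but not at the coarse level. Because $\Delta$ may be of the same order as $\nu$, a single coarse cluster can account for a fixed share of the statistic. Assumption~\ref{as:nondeg} excludes designs in which the statistic is asymptotically constant, as when least squares forces every coarse score to be zero.

To compare these conditions with those of MNW, let $\Nc$ and $\Nf$ be the largest coarse and fine cluster sizes, and let $\Lambda=\sum_g\omega_{\min}(\Sigma_{[g]})^2$. For nonrandom regressors, their Assumptions 1--5 include the following. The $\xi_j$ are independent with mean zero, and the observation-level scores have bounded moments of order $2\lambda$ for some $\lambda>1$. The rows of $X$ are bounded, and $X^\top X/N$ has a positive definite limit. Finally, $\Sigma_j\preceq(1-c)\Sigma_{[g(j)]}$, and
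\begin{equation}\label{MNWsize}
\Nc^2\Nf^2/\Lambda\to0,\qquad N^{1/\lambda}\Nc\Nf^{3-1/\lambda}/\Lambda\to0 .
\end{equation}
For the bootstrap they also require $\lambda\ge2$.

\begin{proposition}\label{prop:MNW}
The conditions just listed, with any $\lambda>1$, imply Assumptions \ref{as:ind}--\ref{as:nondeg} and $\Delta=o(\nu)$.
\end{proposition}

\subsection{Theory for Asymptotic Tests}

\begin{theorem}\label{thm:asy}
Under Assumptions \ref{as:ind}--\ref{as:nondeg}, $V^{-1/2}\hat VV^{-1/2}\Pto I$ and
\[
\sup_x\big|P(\tau\le x)-P(\tau^\circ\le x)\big|\to0 .
\]
If $\Delta=o(\nu)$, then Assumption~\ref{as:nondeg} is automatic, $\tau_\sigma\dto\N(0,1)$, and $\tau_\Sigma\dto\chi^2(k_1(k_1+1)/2)$.
\end{theorem}

By Proposition~\ref{prop:MNW}, the last sentence contains the limit theorem of MNW for nonrandom regressors. In general, the distribution of $\tau^\circ$ depends on unknown variances and need not converge.

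\subsection{Theory for Bootstrap Tests}

The bootstrap reproduces this distribution although the statistic is not pivotal.

\begin{theorem}\label{thm:boot}
Under Assumptions \ref{as:ind}--\ref{as:nondeg},
\[
\sup_x\big|P^*(\tau^*\le x)-P(\tau\le x)\big|\Pto0\qquad\text{and}\qquad\hat P^*\dto\U(0,1).
\]
\end{theorem}

The gain is easiest to see when the fine clusters are comparable with one another. Let $\Pi=\sum_gn_g(n_g-1)$ be the number of ordered pairs of fine clusters that share a coarse cluster.

\begin{corollary}\label{cor:comp}
Let Assumption~\ref{as:ind} hold, and suppose that for some sequence $\varrho>0$:
\begin{itemize}
\item[(a)] the variables $\|\xi_j\|^2/\varrho$ are uniformly integrable, and $\|X_j^\top X_j\|\le C\omega_{\min}(X^\top X)/n$;
\item[(b)] $\omega_{\min}(\Sigma)\ge c\varrho n$, $\ \nu^2\ge c\varrho^2\Pi$, and $\max_g\tr\Var(\hat s_{[g]})\ge c\varrho\max_gn_g$.
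\end{itemize}
If $\Pi\to\infty$, then the conclusions of Theorems \ref{thm:asy} and~\ref{thm:boot} hold, and $\tau_\sigma\dto\N(0,1)$ if and only if $\max_gn_g^2/\Pi\to0$. Given (a), condition (b) holds if $\Sigma_j\succeq c\varrho I$ for all $j$ and $\sum_{j\in g}X_j^\top X_j\preceq(1-c)X^\top X$ for all $g$.
\end{corollary}

Condition (b) only says that three variances have their natural orders of magnitude. The corollary allows $G=2$, coarse clusters of very different sizes, and fine clusters that grow at any rate. By contrast, for equal-sized clusters with $\Sigma_j$ of order $N_j$, \eqref{MNWsize} requires $\Nf^2/G\to0$.

\begin{remark}
The condition $\Pi\to\infty$ cannot be dropped. Regress on a constant, with i.i.d.\ continuous disturbances for which $P(u_j>0)\ne1/2$. Let observations $1$ and $2$ form a coarse cluster, and let all other clusters be singletons. Then $\tau_\sigma-\sgn(u_1u_2)\Pto0$. So the limit of $P(\tau_\sigma>0)$ exceeds $1/2$, while its Rademacher bootstrap counterpart is $1/2$.
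\end{remark}

\begin{remark}
Theorem~\ref{thm:boot} also covers any number of controls that are each supported on a single fine cluster, such as fine-level fixed effects. Projecting them out commutes with multiplication by the $v_j$. The assumptions therefore need to hold only for the remaining regressors after this projection. The extra degrees of freedom rescale $\tau$ and $\tau^*$ by the same factor.
\end{remark}

\subsection{Fixed-$G$ Asymptotic Theory}

MNW conjecture that, for fixed $G$, $\tau_\sigma$ has the same limit as $\theta/V^{1/2}$. With homogeneous coarse clusters, that limit is $(\chi^2_G-G)/\sqrt{2G}$. The actual limit is different, because the estimation error does not vanish.

\begin{corollary}\label{cor:fixedG}
Let Assumptions \ref{as:ind}--\ref{as:nondeg} hold with $k=1$ and $G$ fixed. Suppose that $\Sigma_{[g]}/\Sigma\to a_g$ and $K_{[g]}\to\ell_g$. Then, for independent standard normal $\eta_1,\dots,\eta_G$,
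\[
\tau_\sigma\dto\Big(2\sum_ga_g^2\Big)^{-1/2}\bigg(\frac{G}{G-1}\sum_g\Big(\sqrt{a_g}\,\eta_g-\ell_g\sum_h\sqrt{a_h}\,\eta_h\Big)^2-1\bigg).
\]
If $a_g=\ell_g=1/G$, the limit is $\sqrt{G/2}\,\big(\chi^2_{G-1}/(G-1)-1\big)$.
\end{corollary}

The last distribution has variance $G/(G-1)$, whereas the conjectured one has variance~$1$. The conjecture thus fails for i.i.d.\ normal data regressed on a constant. When $G=2$, an upper-tail 5\% test based on it has limiting size of about 8.3\%.

\section{Models with Many Controls}
\label{sec:many}

We now take $k_1=1$, write $z$ for $Z$, and let $k$ grow.

\subsection{Failure of the Bootstrap with Fixed Effects}

In the \emph{balanced design}, $N_j=1$ and every coarse cluster contains $m$ observations, where $m$ is even. The controls are the $G$ coarse-cluster dummies. The regressor of interest equals $1$ for half of each cluster and $-1$ for the other half.

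\begin{theorem}\label{thm:fail}
In the balanced design, let the disturbances be i.i.d.\ $\N(0,1)$, let $m$ be fixed, and let $G\to\infty$. Then $\tau_\sigma\Pto\infty$. With Rademacher multipliers, $\hat P^*\Pto0$ for both the upper-tail test and the two-sided test.
\end{theorem}

MNW report some over-rejection by the bootstrap in simulations with school fixed effects and few classrooms per school. Theorem~\ref{thm:fail} shows that adding more coarse clusters need not cure such over-rejection.

\subsection{A Modified Test}

Discard any fine cluster with $z_j=0$. Choose known weights $w_j>0$ that are roughly proportional to the standard deviations of the scores, for example $w_j=\|z_j\|$. Multiplying \eqref{model} by $z_j^\top/w_j$ within each fine cluster gives a regression with $n$ observations:
\[
\tilde y=\tilde X\beta+\varepsilon,\qquad
\tilde y_j=z_j^\top y_j/w_j,\quad\tilde X_j=z_j^\top X_j/w_j,\quad\varepsilon_j=s_j/w_j .
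\]
Let $P$ be the orthogonal projection on the columns of $\tilde X$, with leverages $h_j=P_{jj}$. When $N_j=1$ and $w_j=|z_j|$, these are the usual leverages. Set $M=I-P$, $H=M\circ M$, and $e=M\tilde y=M\varepsilon$. With $A_{jl}=w_jw_l\IF(j\sim l)$, the infeasible contrast is $\theta=\varepsilon^\top A\varepsilon$.

\begin{algorithm}[Modified SV test]\label{alg:mod}\leavevmode
\begin{enumerate}
\item Let $d$ solve $(Hd)_j=(MAM)_{jj}$ for all $j$. Let $B$ be $M(A-\diag(d))M$ divided by its Frobenius norm. Compute $\tilde\theta=e^\top Be$ and $\iota=\max_j\sum_lB_{jl}^2$.
\item Compute $\hat\kappa=\sum_{j,l}f_{jl}e_j^2e_l^2$, where the symmetric matrix $f$ solves
\begin{equation}\label{system}
\sum_{a,b}f_{ab}\big(M_{ja}^2M_{lb}^2+2M_{ja}M_{la}M_{jb}M_{lb}\big)=2B_{jl}^2\quad\text{for all }j,l .
\end{equation}
\item Take the eigenvalues $\lambda_a$ of $B$ with $|\lambda_a|>\iota^{1/4}$, with orthonormal eigenvectors $q_a$. Let $F$ have columns $|\lambda_a|^{1/2}q_a$, and let $J=\diag(\sgn\lambda_a)$. Let $\hat\Gamma$ be $F^\top\diag\big(H^{-1}(e\circ e)\big)F$ with any negative eigenvalues replaced by zero. Let $\hat\mu_a$ be the eigenvalues of $\hat\Gamma^{1/2}J\hat\Gamma^{1/2}$.
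\item Let $\hat t$ be the smallest $t\ge0$ with $2\sum_a(|\hat\mu_a|-t)_+^2\le\hat\kappa_+$, where $x_+=\max(x,0)$. Put $\check\mu_a=\sgn(\hat\mu_a)(|\hat\mu_a|-\hat t)_+$. For independent standard normal $\eta_0,\eta_1,\dots$, set
\[
\tilde\theta^*=\sum_{a\ge1}\check\mu_a(\eta_a^2-1)+\Big(\hat\kappa_+-2\sum_{a\ge1}\check\mu_a^2\Big)^{1/2}\eta_0 .
\]
The $P$~value is $\tilde P=P^*(\tilde\theta^*>\tilde\theta)$.
\end{enumerate}
\end{algorithm}

The matrix $B$ has zero diagonal and satisfies $B\tilde X=0$. Up to scale, it is the orthogonal projection of $A$ on the space of symmetric matrices with these two properties. Hence $\tilde\theta=\varepsilon^\top B\varepsilon$ has mean zero under the null, with variance
\[
\kappa=2\sum_{j,l}B_{jl}^2\sigma_j^2\sigma_l^2,\qquad\sigma_j^2=\Var(\varepsilon_j).
\]
Step 2 estimates $\kappa$. Step 3 estimates the chi-squared components contributed by large coarse clusters. If there are none, $\tilde\theta/\hat\kappa^{1/2}$ is simply compared with $\N(0,1)$.

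\subsection{Theory for the Modified Test}

We identify a quartic form $\phi$ on $\mathbb R^n$ with its symmetric array of coefficients $(\phi_{abcd})$, and $\|\phi\|$ is the Euclidean norm of that array. Call $\phi$ \emph{even} if $\phi(x)=\sum_{j,l}f_{jl}x_j^2x_l^2$ for some symmetric $f$. Write $\phi_M(x)=\phi(Mx)$ and
\[
\varkappa=\min\big\{\|\phi_M\|^2/\|\phi\|^2:\ \phi\text{ even},\ \phi\neq0\big\}.
\]
This number measures the stability of the system \eqref{system}.

\begin{assumption}\label{as:eps}
The $\varepsilon_j$ are independent with mean zero, $\sigma_j^2\ge c$, and $\E\varepsilon_j^8\le C$.
\end{assumption}

\begin{assumption}\label{as:design}
It holds that $\varkappa\ge c$, $M(A-\diag(d))M\ne0$, and $\iota\to0$.
\end{assumption}

Assumption~\ref{as:design} involves only the design. The number $\iota$ is the largest share of a single fine cluster in $\|B\|^2$. No further condition is placed on $G$, the cluster sizes, $k$, or $\beta$.

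\begin{theorem}\label{thm:many}
Under Assumptions \ref{as:eps} and~\ref{as:design}, $H$ is invertible and \eqref{system} has a unique symmetric solution. Moreover, $\E\hat\kappa=\kappa$, $\Var(\hat\kappa)\le C\iota$,
\[
\sup_x\big|P^*(\tilde\theta^*\le x)-P(\tilde\theta\le x)\big|\Pto0,\qquad\text{and}\qquad\tilde P\dto\U(0,1).
\]
\end{theorem}

\begin{proposition}\label{prop:range}\leavevmode
\begin{itemize}
\item[(i)] If $\max_jh_j\le0.27$, then $\varkappa\ge0.01$. There is a projection with every $h_j=1/3$ and $\varkappa=0$.
\item[(ii)] In the balanced design with $w_j=1$, Assumption~\ref{as:design} holds along every sequence with $G\ge2$, $m\ge4$, and $Gm\to\infty$.
\item[(iii)] Suppose that $N_j=1$, $n_g=3$, and $X$ includes the coarse-cluster dummies. Let the disturbances be normal and independent across coarse clusters, with unit variances and correlations in $(-1/3,1/3)$. Then $\hat u$ has the same distribution as it does for some independent, heteroskedastic normal disturbances. Hence no test based on $\hat u$ has power above its size against these alternatives.
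\end{itemize}
\end{proposition}

Part (iii) does not apply to tests that also use the level of $y$, such as that of \citet{Jochmans}. Those tests are not invariant to the values of the fixed effects.

\begin{remark}
The modified test is efficient in the direction it targets. Suppose that Assumption~\ref{as:design} holds, $\|B\|_\op\to0$, and $\varepsilon\sim\N(0,I+\rho B)$ for fixed $\rho>0$. The residuals then behave as if the covariances of the $\varepsilon_j$ were proportional to $A_{jl}$, with suitably adjusted variances. Under $\rho=0$, the log-likelihood ratio is $\rho\tilde\theta/2-\rho^2/4+o_P(1)$, and $\tilde\theta\dto\N(0,2)$. By Theorem~\ref{thm:many} and Le Cam's third lemma, the power at level $\alpha$ tends to $\Phi\big(\rho/\sqrt2-\Phi^{-1}(1-\alpha)\big)$. This is the limiting Neyman--Pearson bound.
\end{remark}

\section{Conclusion}
\label{sec:conc}

The wild bootstrap SV tests need many fine clusters, but they do not need many coarse ones. They remain valid with fine-level fixed effects. They can fail completely when there are many coarse-level fixed effects and few fine clusters per coarse cluster, and Algorithm~\ref{alg:mod} is designed for that case.

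Some limits of these results should be kept in mind. Theorems \ref{thm:asy} and~\ref{thm:boot} concern the null hypothesis, and we have not extended the consistency theorem of MNW. The modified test handles one coefficient at a time, assumes eight moments, and requires solving a linear system with $n(n+1)/2$ unknowns. We have not studied it by simulation. Finally, we do not know whether the constant $0.27$ in Proposition~\ref{prop:range} can be replaced by any number below $1/3$, with a smaller lower bound on $\varkappa$.

\appendix
\numberwithin{equation}{section}
\section{Proofs of Main Results}
\label{sec:proofs}

Let $\Psi(y)=\min(y,y^2)$ for $y\ge0$. We use three published facts.
\begin{itemize}
\item[(F1)] For polynomials of bounded degree in jointly normal variables, all $L^r$ norms with $1\le r<\infty$ are equivalent, with constants that do not depend on the number of variables \citep[Chapter~5]{Janson}.
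\item[(F2)] If $p$ is such a polynomial, of degree at most four and with $\Var(p)\ge c$, then $P(|p-x|\le\epsilon)\le C\epsilon^{1/4}$ for all $x$ and $\epsilon>0$ \citep[Theorem~8]{CW}.
\item[(F3)] Weak limits of infinitely divisible laws are infinitely divisible, and an infinitely divisible law with bounded support is a point mass \citep[Sections 7 and~24]{Sato}.
\end{itemize}

\subsection{Proof of Theorems \ref{thm:asy} and \ref{thm:boot}}

A superscript $a$ denotes the $a$th column of a matrix or the $a$th element of a vector. Define
\[
U=\tfrac12\sum_{j\sim l}b(s_j,s_l),\qquad L_a=\sum_jb(s_j,R_{[g(j)]}^a),\qquad q(x)=\tfrac12\sum_gb(R_{[g]}x,R_{[g]}x),
\]
and $t_0=\delta V^{-1/2}\vech(Q^\top\Sigma Q)$. Expanding \eqref{T} gives
\begin{equation}\label{Tpoly}
T(\xi)=\mc\Big(U-\sum_a\zeta^aL_a+q(\zeta)+t_0\Big).
\end{equation}
We have $\|b(x,y)\|\le2\|x\|\|y\|/\nu$. Since $\delta\le1/G$, we also have $\delta\sum_j\E\|s_j\|^2\le\Delta$. Therefore
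\begin{equation}\label{coef}
\E\|L_a\|^2\le4\Delta^2/\nu^2,\qquad\|q(x)\|\le\Delta\|x\|^2/\nu,\qquad\|t_0\|\le\Delta/\nu .
\end{equation}
So $T$ is a polynomial with bounded coefficients in the vector $W=(U,\zeta,L_1,\dots,L_k)$.

Because $\Var(U)=I$ and $\Var(\zeta)=I$, Assumption~\ref{as:lev} gives $\sum_j\E Y_j=O(1)$. Assumption~\ref{as:lind} then gives $\sum_j\E\Psi(Y_j)\to0$. Hence Lemma~\ref{lem:inv} applies to $W$. It also applies when $\xi_j$ is replaced by $v_j\xi_j$. Indeed, the resulting $Y_j'$ satisfies $\E^*Y_j'=Y_j$ and $\E^*(Y_j')^2\le(\E v_1^4)^2Y_j^2$, so that $\E\Psi(Y_j')\le C\E\Psi(Y_j)$.

\medskip\noindent\emph{Step 1: Expansion.} We treat the sample and the bootstrap sample together, under the joint law of the data and the multipliers. For the sample, put $\chi=0$ and $v_j=1$. For the bootstrap, put $\chi=1$. A prime marks a quantity computed from the $v_j\xi_j$. In both cases, the empirical scores are
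\[
\check s_j=s_j'-R_j\eta-\chi v_jR_j\zeta,\qquad\text{where}\quad\eta=\zeta'-\chi\sum_jv_jK_j\zeta .
\]
Since $\sum_j\|K_j\|^2\to0$, we have $\eta=\zeta'+o_P(1)=O_P(1)$. Let $\check\theta$ and $\check V$ be computed from the $\check s_j$. We claim that
\begin{equation}\label{expand}
V^{-1/2}\check VV^{-1/2}\Pto I\qquad\text{and}\qquad V^{-1/2}\check\theta=T(\xi')+o_P(1).
\end{equation}

Let $r=\sum_j\|R_j\|^2=o(\nu)$ and $d_j=\check s_j-s_j'$. Then $\|d_j\|\le O_P(1)(1+|v_j|)\|R_j\|$, with one $O_P(1)$ factor for all $j$. By Markov's inequality,
\[
\sum_j\|d_j\|^2=O_P(r)=o_P(\nu),\qquad\sum_{j\sim l}\|s_j'\|^2\|d_l\|^2=O_P(\Delta r)=o_P(\nu^2).
\]
It follows that $\sum_{j\sim l}\|b(\check s_j,\check s_l)-b(s_j',s_l')\|^2\Pto0$. Lemma~\ref{lem:inv}(ii) gives $\frac12\sum_{j\sim l}b(s_j',s_l')b(s_j',s_l')^\top\Pto I$. The Cauchy--Schwarz inequality now yields the first claim.

For the second claim, write
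\begin{equation}\label{split}
\mc^{-1}V^{-1/2}\check\theta=\tfrac12\sum_{j\sim l}b(\check s_j,\check s_l)+\tfrac\delta2\sum_jb(\check s_j,\check s_j).
\end{equation}
We have $\delta\sum_j\|s_j'\|^2=O_P(\nu)$ and $\sum_j\|d_j\|^2=o_P(\nu)$. So replacing $\check s_j$ by $s_j'$ changes the last term of \eqref{split} by $o_P(1)$. Next, $s_j'=Q^\top\Sigma^{1/2}\zeta_j'$, where $\sum_j\zeta_j'\zeta_j'^\top\Pto I$ by Lemma~\ref{lem:inv}(ii) and $\delta\|Q^\top\Sigma^{1/2}\|^2\le\Delta$. The last term of \eqref{split} is therefore $t_0+o_P(1)$.

Let $p_j=s_j'-R_j\eta$. When $\chi=1$, replacing $\check s_j$ by $p_j$ changes the first term of \eqref{split} by a finite linear combination, with $O_P(1)$ coefficients, of the sums
\[
\sum_{j\sim l}v_jv_l\,b(s_j,R_l^a),\qquad\sum_lv_l\,b(R_{[g(l)]}^a-R_l^a,R_l^{a'}),\qquad\sum_{j\sim l}v_jv_l\,b(R_j^a,R_l^{a'}).
\]
By orthogonality of the multipliers, each has second moment at most $C(\Delta+r)r/\nu^2\to0$. Finally,
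\[
\tfrac12\sum_{j\sim l}b(p_j,p_l)=U'-\sum_a\eta^aL_a'+q(\eta)+\sum_a\eta^a\sum_jb(s_j',R_j^a)-\tfrac12\sum_jb(R_j\eta,R_j\eta).
\]
The sum $\sum_jb(s_j',R_j^a)$ has second moment at most $4\Delta r/\nu^2\to0$, and the last term is $O_P(r/\nu)$. By \eqref{coef}, we may replace $\eta$ by $\zeta'$ in the other terms. This proves \eqref{expand}.

\medskip\noindent\emph{Step 2: Joint limit.} It suffices to show that every subsequence has a further subsequence along which the theorems hold. We may therefore assume that the coefficients in \eqref{Tpoly} converge and that $W(\gamma)$ converges in distribution. Then $T^\circ\dto T_\infty$, say, and all moments converge by (F1).

Let $\tau^*$ and $\tau^{**}$ be computed from two independent sets of multipliers, $v$ and $\tilde v$. The vectors $(\xi_j,v_j\xi_j,\tilde v_j\xi_j)$ are independent across $j$ and have variance $I_3\otimes\Sigma_j$. Their normal counterparts thus consist of three independent copies of $\gamma_j$. Apply Lemma~\ref{lem:inv}(i) to the three stacked versions of $W$, and use \eqref{expand}. It follows that $(\tau,\tau^*,\tau^{**})$ converges in distribution to three independent variables, each with the limiting distribution function $\Phi_\infty$ of $\tau^\circ$.

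\medskip\noindent\emph{Step 3: Continuity of $\Phi_\infty$.} By (F2), it is enough to show that $\liminf\Var(\tau^\circ)>0$. For $\tau_\sigma$, this is Assumption~\ref{as:nondeg}. For $\tau_\Sigma$, suppose that it fails. Then $\|T_\infty\|$ is constant, so $T_\infty$ is bounded. Each element of $T^\circ$ is a constant plus a weighted sum of independent $\chi^2_1$ variables, and hence is infinitely divisible. By (F3), $T_\infty$ is constant. This contradicts Assumption~\ref{as:nondeg}.

\medskip\noindent\emph{Step 4: Conclusion.} P\'olya's theorem now gives the uniform approximation in Theorem~\ref{thm:asy}. For each $x$,
\[
\E P^*(\tau^*\le x)\to\Phi_\infty(x),\qquad\E\big(P^*(\tau^*\le x)^2\big)=P(\tau^*\le x,\tau^{**}\le x)\to\Phi_\infty(x)^2 .
\]
Hence $P^*(\tau^*\le x)\Pto\Phi_\infty(x)$. The convergence is uniform in $x$ by monotonicity and continuity. Therefore $\hat P^*=1-\Phi_\infty(\tau)+o_P(1)\dto\U(0,1)$.

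\medskip\noindent\emph{Step 5: The case $\Delta=o(\nu)$.} Since $\nu^2\le\tr V\le CG\Delta^2$, we have $G\to\infty$ and $\mc\to1$. By \eqref{Tpoly}, \eqref{coef}, and (F1), $T^\circ-U(\gamma)\to0$ in $L^2$. Because $\Var(U(\gamma))=I$, Assumption~\ref{as:nondeg} holds. Moreover, $U(\gamma)$ is a sum over $g$ of independent mean-zero quadratic forms, each with second moment at most $C\Delta^2/\nu^2\to0$. By (F1), Lyapunov's condition holds with fourth moments, and $U(\gamma)\dto\N(0,I)$. \qed

\subsection{Proof of Proposition \ref{prop:MNW}}

Let $S_j=\Var(s_j)$. For a vector $t$, write $t^\top\vech(S)=\tr(DS)$, where $D$ is symmetric and $\|D\|$ is of the same order as $\|t\|$. Then
\begin{equation}\label{Vform}
t^\top Vt=2\sum_j\tr\big(DS_jD(S_{[g(j)]}-S_j)\big).
\end{equation}
Since $S_{[g(j)]}-S_j\succeq cS_{[g(j)]}$ and $Q^\top Q\succeq I$, this gives $\nu^2\ge c\Lambda$. By \eqref{MNWsize}, $\Nc\Nf=o(\nu)$.

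The matrix $Q$ is bounded, and $\E\|\xi_j\|^{2\lambda}\le CN_j^{2\lambda}$ by Minkowski's inequality. Hence
\[
\|\Sigma_{[g]}\|\le C\Nc\Nf,\qquad\|\Sigma\|\le CN\Nf,\qquad\omega_{\min}(\Sigma)\ge\sum_g\omega_{\min}(\Sigma_{[g]})\ge c\Lambda/(\Nc\Nf).
\]
It follows that $\|R_j\|\le CN_j(\Nf/N)^{1/2}$. So $\Delta$ and $\sum_j\|R_j\|^2$ are both $O(\Nc\Nf)=o(\nu)$. Also,
\[
\sum_j\|K_j\|^2\le C(\Nf/N)\|\Sigma\|/\omega_{\min}(\Sigma)\le C\Nc\Nf^3/\Lambda\to0 .
\]
Each of the three terms of $Y_j$ has $L^\lambda$ norm at most $CN_j^2\Nc\Nf/\Lambda$. Therefore
\[
\sum_j\E Y_j^\lambda\le C\big(N^{1/\lambda}\Nc\Nf^{3-1/\lambda}/\Lambda\big)^\lambda\to0,
\]
which implies Assumption~\ref{as:lind}. Assumption~\ref{as:nondeg} follows from Step~5 above. \qed

\subsection{Proof of Corollaries \ref{cor:comp} and \ref{cor:fixedG}}

For Corollary~\ref{cor:comp}, rescale $u$ so that $\varrho=1$, and let $\bar n=\max_gn_g$. Condition (a) bounds the condition number of $X^\top X$, and hence bounds $Q$. By (a), (b), and \eqref{Vform}, all eigenvalues of $V$ are of exact order $\Pi$. Thus $\nu\to\infty$, $n\to\infty$, and $\bar n\le C\nu$. Further, $\|K_j\|\le C/n$ and $\|R_j\|\le Cn^{-1/2}$. These bounds give $\Delta\le C\bar n$ and Assumption~\ref{as:lev}.

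Next, $Y_j\le\alpha_j\|\xi_j\|^2(1+\bar Y_j)$. Here $\alpha_j=C\big((n_{g(j)}-1)/\Pi+1/n\big)$, and $\bar Y_j$ is the average of $\|\xi_l\|^2$ over $l\sim j$, or zero if there is no such $l$. We have $\max_j\alpha_j\to0$ and $\sum_j\alpha_j=O(1)$. Uniform integrability is preserved by averages and by products of independent variables. Assumption~\ref{as:lind} follows.

Along subsequences with $\bar n=o(\nu)$, we have $\Delta=o(\nu)$, and the last part of Theorem~\ref{thm:asy} applies. Now consider a subsequence with $\bar n\ge c\nu$. By (b), some element $i$ of some $\hat s_{[g]}$ has variance at least $c\nu$. Consider the $(i,i)$ element of the matrix in \eqref{T}, evaluated at $\gamma$, as a quadratic form in standard normal variables. Apart from a constant, it is the difference of two positive semidefinite forms. The first has an eigenvalue of at least $c\nu$, and the second has bounded eigenvalues. The difference therefore has an eigenvalue of at least $c\nu-C$, which gives Assumption~\ref{as:nondeg}. When $k_1=1$, it also keeps the fourth cumulant of $T^\circ$ away from zero. By (F1), no limit along this subsequence is normal.

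For the last claim of Corollary~\ref{cor:comp}, the first bound in (b) is immediate and the second follows from \eqref{Vform}. For the third, $\Var(\hat s_{[g]})\succeq Q^\top D_g\Sigma_{[g]}D_g^\top Q$, where $D_g=\sum_{j\notin g}X_j^\top X_j(X^\top X)^{-1}$ has singular values bounded away from zero.

For Corollary~\ref{cor:fixedG}, Assumption~\ref{as:lind} implies $\max_j\Sigma_j/\Sigma\to0$. Hence $V/\Sigma^2\to2\sum_ga_g^2$ and $\sum_j\gamma_j^2/\Sigma\Pto1$. Also $\mc\to G/(G-1)$ and $\delta\to1/G$. Substituting in \eqref{T} gives the limit of $T^\circ$. \qed

\subsection{Proof of Theorem \ref{thm:fail}}

In this proof, $e$ denotes $u$ demeaned within coarse clusters, and $e^*$ denotes $v\circ e$ demeaned in the same way. The estimation errors of the slope in the sample and in the bootstrap sample are $O_P(N^{-1/2})$. Hence $\hat u-e$ and $\hat u^*-e^*$ are uniformly $o_P(1)$ under the joint law. Also $\mc\to m/(m-1)$ and $\delta=O(1/G)$. The law of large numbers over coarse clusters gives
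\[
\frac{\tau_\sigma}{\mc\sqrt G}\Pto\frac{\mu}{\sqrt{2m(m-1)\pi}},\qquad
\frac{\tau_\sigma^*}{\mc\sqrt G}\Pto\frac{\mu^*}{\sqrt{2m(m-1)\pi^*}} .
\]
Here, within a single cluster, $\mu=\E\big((z^\top e)^2-\|e\|^2\big)$ and $\pi=\E(e_1^2e_2^2)$. The constants $\mu^*$ and $\pi^*$ are defined in the same way from $e^*$.

Put $a=1-1/m$. Then $\mu=m-(m-1)=1$ and $\mu^*=(m-1)-a(m-1)=a$. By normality, $\pi=a^2+2/m^2$ and $\E e_1^4=3a^2$. Let $p$ and $q$ be the first two rows of the $m\times m$ demeaning matrix. The elements of $v\circ e$ are exchangeable and sign-symmetric, so
\[
\pi^*=\pi\big(\|p\|^2\|q\|^2+2(p^\top q)^2\big)+(3a^2-3\pi)\sum_ip_i^2q_i^2=\pi^2-\frac{6\big(2(m-1)^2+m-2\big)}{m^6}.
\]
Therefore
\[
\pi^*-a^2\pi=2m^{-6}\Big(m^2\big((m-1)^2+2\big)-6(m-1)^2-3(m-2)\Big).
\]
This is positive for $m=2$. It is positive for $m\ge3$ because $6(m-1)^2+3(m-2)\le9(m-1)^2$. Thus $\tau_\sigma\Pto\infty$, and $\tau_\sigma^*/\tau_\sigma\Pto a\sqrt{\pi/\pi^*}\in(0,1)$. So $P(|\tau_\sigma^*|\ge\tau_\sigma)\to0$, and Markov's inequality gives $\hat P^*\Pto0$. \qed

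\subsection{Proof of Theorem \ref{thm:many}}

Let $\Omega=\diag(\sigma_j^2)$ and $\iota_j=\sum_lB_{jl}^2$, so that $\sum_j\iota_j=1$ and $\sum_j\iota_j^2\le\iota$. Assumption~\ref{as:eps} gives $c\le\kappa\le C$. It also gives, for every symmetric matrix $D$,
\begin{equation}\label{qf}
\Var(e^\top De)=\Var(\varepsilon^\top MDM\varepsilon)\le C\|D\|^2 .
\end{equation}

\noindent\emph{Step 1: Existence and unbiasedness.} An even form with matrix $f$ satisfies $\|f\|^2/3\le\|\phi\|^2\le\|f\|^2$. Take $f=xx^\top$. Then $\phi_M$ is the square of the quadratic form with matrix $M\diag(x)M$, so $\|\phi_M\|\le\|M\diag(x)M\|^2=x^\top Hx$. Hence $H\succeq(\varkappa/3)^{1/2}I$.

Let $\mathcal E$ delete from a quartic form every monomial that has an odd exponent. Both $\mathcal E$ and the map $\phi\mapsto\phi_M$ are orthogonal projections. So $\mathcal K\phi=\mathcal E\phi_M$ defines a self-adjoint operator on even forms, with smallest eigenvalue $\varkappa$. Comparing coefficients of $x_j^2x_l^2$ shows that \eqref{system} is the equation
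\[
\mathcal K\phi=\phi_0,\qquad\text{where}\quad\phi_0(x)=2\sum_{j,l}B_{jl}^2x_j^2x_l^2 .
\]
It therefore has a unique solution, and
\begin{equation}\label{fbound}
\|f\|^2\le3\|\phi_0\|^2/\varkappa^2\le C\sum_{j,l}B_{jl}^4\le C\iota .
\end{equation}
Now $\hat\kappa=\phi_M(\varepsilon)$. Every deleted monomial contains some variable to the first power, and so has mean zero. Since $B_{jj}=0$, it follows that $\E\hat\kappa=\E\phi_0(\varepsilon)=\kappa$.

\medskip\noindent\emph{Step 2: Variance of $\hat\kappa$.} By Lemma~\ref{lem:poly}, it suffices to show that each array of expected derivatives of $\phi_M$ at $\varepsilon$ has squared norm $O(\iota)$. The array of fourth derivatives is $24\phi_M$, and $\|\phi_M\|\le\|f\|$. The third derivatives are linear in $\varepsilon$ and have mean zero. The expected gradient is $M\,\E\nabla\phi(e)$. By \eqref{qf},
\[
|\E\partial_l\phi(e)|=4\Big|\Cov\Big(e_l,\sum_jf_{jl}e_j^2\Big)\Big|\le C\Big(\sum_jf_{jl}^2\Big)^{1/2},
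\]
so the expected gradient has norm at most $C\|f\|$.

The expected Hessian is $MSM$, where $S=\E\nabla^2\phi(e)$. Write $S=\diag(x)+S_0$, where $S_0$ has zero diagonal. Its other elements are $8f_{jl}\E(e_je_l)$, so $\|S_0\|\le C\|f\|$. To bound $x$, note that $\partial_j^2$ of any deleted monomial has mean zero at $\varepsilon$. Therefore
\[
(Hx)_j+(MS_0M)_{jj}=\E\partial_j^2\phi_M(\varepsilon)=\E\partial_j^2\phi_0(\varepsilon)=8\sum_lB_{jl}^2\sigma_l^2\in[0,C\iota_j].
\]
Since $H\succeq cI$, we obtain $\|x\|\le C(\iota^{1/2}+\|f\|)$. With \eqref{fbound}, this proves $\Var(\hat\kappa)\le C\iota$.

\medskip\noindent\emph{Step 3: The large eigenvalues.} Let $\Gamma=F^\top\Omega F$, so that $\|\Gamma\|\le C$. The vector $\hat\sigma^2=H^{-1}(e\circ e)$ is unbiased for $(\sigma_j^2)$. By \eqref{qf}, $\Var(x^\top\hat\sigma^2)\le C\|x\|^2$ for every $x$. Moreover,
\[
\sum_aF_{ja}^2\le\iota^{-1/4}(B^2)_{jj}=\iota^{-1/4}\iota_j .
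\]
Projection on the positive semidefinite cone is a contraction in the Frobenius norm. Hence
\[
\E\|\hat\Gamma-\Gamma\|^2\le C\sum_j\Big(\sum_aF_{ja}^2\Big)^2\le C\iota^{1/2}\to0 .
\]

Let $\mu_a$ be the eigenvalues of $\Omega^{1/2}B\Omega^{1/2}$, so that $2\sum_a\mu_a^2=\kappa$. Let $B_1=FJF^\top$, which satisfies $\|B_1\|\le1$ and $\|B-B_1\|_\op\le\iota^{1/4}$. For each integer $r\ge3$, two telescoping sums give
\begin{equation}\label{powers}
\sum_a\hat\mu_a^r=\tr(J\hat\Gamma)^r=\tr(J\Gamma)^r+o_P(1)=\tr(B_1\Omega)^r+o_P(1)=\sum_a\mu_a^r+o_P(1).
\end{equation}
In the last step, each term of the telescoping sum has one factor $B-B_1$ and at least two factors with bounded Frobenius norm. We also have $\sum_a\hat\mu_a^2\le\|\hat\Gamma\|^2\le C$ with probability tending to one.

Fix $t>0$. The function $(|x|-t)_+^2/x^4$, taken to be zero at the origin, is continuous. Approximate it uniformly by polynomials on a compact interval and use \eqref{powers}. This gives
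\[
2\sum_a(|\hat\mu_a|-t)_+^2=2\sum_a(|\mu_a|-t)_+^2+o_P(1)\le(\kappa-2t^2)_++o_P(1).
\]
Since $\hat\kappa-\kappa\Pto0$ and $\kappa\ge c$, we have $P(\hat t\le t)\to1$. Thus $\hat t\Pto0$. Because $|\check\mu_a^r-\hat\mu_a^r|\le r\hat t|\hat\mu_a|^{r-1}$, \eqref{powers} also holds with $\check\mu_a$ in place of $\hat\mu_a$.

\medskip\noindent\emph{Step 4: Conclusion.} Let $\theta^\circ=\gamma^\top B\gamma$, where $\gamma\sim\N(0,\Omega)$. Its first two cumulants are $0$ and $\kappa$, and for $r\ge3$ its $r$th cumulant is $2^{r-1}(r-1)!\sum_a\mu_a^r$. By Steps 2 and 3, each conditional cumulant of $\tilde\theta^*$ differs from that of $\theta^\circ$ by $o_P(1)$.

Pass to a subsequence along which all cumulants of $\theta^\circ$ converge and all these differences tend to zero almost surely. The limit law is determined by its moments, because $|\sum_a\mu_a^r|\le C^r$. It is continuous by (F2). By the method of moments, it is also the almost sure limit of the conditional law of $\tilde\theta^*$.

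Finally, apply Lemma~\ref{lem:inv}(i) to $\tilde\theta=\varepsilon^\top B\varepsilon$. Here $Y_j=4\varepsilon_j^2\sum_lB_{jl}^2\varepsilon_l^2$, so $\sum_j\E Y_j\le C$ and $\sum_j\E Y_j^2\le C\iota\to0$. Hence $\tilde\theta$ has the same limit. P\'olya's theorem completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:range}}

(i) Let $\mathcal P_i$ apply the matrix $P$ to the $i$th index of a four-way array. These four operators are commuting orthogonal projections. Their sum $\mathcal N$ has spectrum in $\{0,\dots,4\}$, and $\phi\mapsto\phi_M$ is the projection on its kernel. On that spectrum, $\IF(x=0)\ge1-x+x(x-1)/4$. Also, $\mathcal N(\mathcal N-I)=\sum_{i\ne i'}\mathcal P_i\mathcal P_{i'}$. By the symmetry of $\phi$,
\begin{equation}\label{bonf}
\|\phi_M\|^2\ge\|\phi\|^2-4\|\mathcal P_1\phi\|^2+3\|\mathcal P_1\mathcal P_2\phi\|^2 .
\end{equation}

Let $\phi$ be even, and put $t_{jl}=\phi_{jjll}$. Given any three indices, at most one value of the fourth can give a nonzero entry. Hence
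\begin{align*}
\|\phi\|^2&=\sum_jt_{jj}^2+3\sum_{j\ne l}t_{jl}^2,\qquad
\|\mathcal P_1\phi\|^2=\sum_jh_jt_{jj}^2+\tfrac32\sum_{j\ne l}(h_j+h_l)t_{jl}^2,\\
\|\mathcal P_1\mathcal P_2\phi\|^2&=2\sum_{j\ne l}(h_jh_l+P_{jl}^2)t_{jl}^2+\sum_j\|P\diag(t_{j1},\dots,t_{jn})P\|^2 .
\end{align*}
Suppose that $h_j>0$, and let $x_j=\sum_{l\ne j}P_{jl}^2t_{jl}$. Evaluating the quadratic form at the $j$th column of $P$, whose squared norm is $h_j$, gives
\[
\|P\diag(t_{j1},\dots,t_{jn})P\|\ge|h_j^2t_{jj}+x_j|/h_j .
\]
By the Cauchy--Schwarz inequality, $x_j^2\le h_j(1-h_j)\sum_{l\ne j}P_{jl}^2t_{jl}^2$. Minimizing over $x_j$, we find
\[
3\|P\diag(t_{j1},\dots,t_{jn})P\|^2+6\sum_{l\ne j}P_{jl}^2t_{jl}^2\ge\frac{3(h_j^2t_{jj}+x_j)^2}{h_j^2}+\frac{6x_j^2}{h_j(1-h_j)}\ge\frac{6h_j^3}{1+h_j}t_{jj}^2 .
\]
The final bound is trivial when $h_j=0$. Substituting in \eqref{bonf},
\[
\|\phi_M\|^2\ge\sum_j\Big(1-4h_j+\frac{6h_j^3}{1+h_j}\Big)t_{jj}^2+3\sum_{j\ne l}\big(2(1-h_j)(1-h_l)-1\big)t_{jl}^2 .
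\]
Both coefficients decrease in the leverages on $[0,0.27]$. At $0.27$ they exceed $0.012$ and $0.065$, respectively. So $\varkappa\ge0.01$.

For the example, let $M$ be the $3\times3$ demeaning matrix. The even form $2\sum_{j<l}x_j^2x_l^2-\sum_jx_j^4$ vanishes whenever $x_1+x_2+x_3=0$.

\medskip
(ii) Every leverage equals $1/m+1/N$, which is at most $0.27$ once $N\ge50$. So (i) applies. The columns of $\tilde X$ are the constant vector and the products of $z$ with the cluster dummies.

In each of two coarse clusters, choose two disjoint pairs of observations, with opposite values of $z$ within each pair. Let $p$ be the indicator of the first pair in one cluster minus the indicator of the first pair in the other. Define $q$ in the same way from the second pairs. Then $pq^\top+qp^\top$ has zero diagonal and annihilates $\tilde X$. Therefore $p^\top M(A-\diag(d))Mq=p^\top Aq=8\ne0$.

The permutations of the observations that preserve both $A$ and the column space of $\tilde X$ act transitively, and they preserve $B$. Hence all rows of $B$ have the same norm, and $\iota=1/N\to0$.

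\medskip
(iii) Consider a cluster with correlations $\rho_{12},\rho_{13},\rho_{23}$. Take independent normal disturbances with variances $1-\rho_{12}-\rho_{13}+\rho_{23}$ for the first observation, and symmetrically for the other two. These variances are positive, and they give each difference $u_j-u_l$ the variance $2-2\rho_{jl}$. The within-cluster differences therefore have the same joint law in the two models, and $\hat u$ is a function of those differences. \qed

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lem:inv}
Let $x_1,\dots,x_n$ be independent mean-zero random vectors with finite variances. Let $\gamma_1,\dots,\gamma_n$ be independent mean-zero normal vectors with the same variances. Let
\[
W(x)=\sum_j\ell_j(x_j)+\sum_{j<l}b_{jl}(x_j,x_l)
\]
take values in a space of fixed dimension, where the $\ell_j$ are linear and the $b_{jl}$ are bilinear. Put $b_{lj}(x_l,x_j)=b_{jl}(x_j,x_l)$ and $Y_j=\|\ell_j(x_j)\|^2+\sum_{l\ne j}\|b_{jl}(x_j,x_l)\|^2$. Suppose that $\sum_j\E Y_j=O(1)$ and $\sum_j\E\Psi(Y_j)\to0$. Then:
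\begin{itemize}
\item[(i)] $\E\varphi(W(x))-\E\varphi(W(\gamma))\to0$ for every bounded $\varphi$ with three bounded continuous derivatives;
\item[(ii)] $\sum_j\ell_j\ell_j^\top+\sum_{j<l}b_{jl}b_{jl}^\top-\Var(W(x))\Pto0$, where the maps are evaluated at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\psi(y)=y^2/(1+y)$ is convex, and $\psi\le\Psi\le2\psi$. So $\Psi(\E Y)\le2\E\Psi(Y)$ for any $Y\ge0$, and likewise conditionally. Also $\Psi(y+y')\le4\Psi(y)+4\Psi(y')$. If $S$ is a centered normal vector or a Rademacher sum of fixed vectors, then $\E\|S\|^4\le3(\E\|S\|^2)^2$. Hence
\begin{equation}\label{gauss}
\E\Psi(\|S\|^2)\le3\Psi(\E\|S\|^2).
\end{equation}
The second derivative of $\psi(t^2)$ is $2+(6t^2-2)/(1+t^2)^3\ge0$, so $S\mapsto\psi(\|S\|^2)$ is convex. For independent mean-zero vectors $S_l$, symmetrization followed by \eqref{gauss} therefore gives
\begin{equation}\label{sym}
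\E\Psi\Big(\Big\|\sum_lS_l\Big\|^2\Big)\le C\,\E\Psi\Big(\sum_l\|S_l\|^2\Big).
\end{equation}

(i) Take $\gamma$ independent of $x$, and replace $x_j$ by $\gamma_j$ for $j=1,\dots,n$ in turn. At step $j$, $W$ changes from $W_j+w_j(x_j)$ to $W_j+w_j(\gamma_j)$. Here $W_j$ and the linear map
\[
w_j(\cdot)=\ell_j(\cdot)+\sum_{l<j}b_{jl}(\cdot,\gamma_l)+\sum_{l>j}b_{jl}(\cdot,x_l)
\]
are independent of $(x_j,\gamma_j)$. In a Taylor expansion of $\varphi$ around $W_j$, the terms up to second order have equal means. For any $\epsilon\in(0,1)$, each remainder is at most
\[
C\min(\|w_j\|^2,\|w_j\|^3)\le C\epsilon\|w_j\|^2+C\epsilon^{-1}\Psi(\|w_j\|^2).
\]
For both arguments, $\E\|w_j\|^2=\E Y_j$.

Condition on $x_j$. Apply \eqref{gauss} and the inequality $\Psi(\E Y)\le2\E\Psi(Y)$ to the sum over $l<j$, and apply \eqref{sym} to the sum over $l>j$. This gives $\E\Psi(\|w_j(x_j)\|^2)\le C\E\Psi(Y_j)$. Given the map $w_j$, the vector $w_j(\gamma_j)$ is normal with the same second moment as $w_j(x_j)$. So $\E\Psi(\|w_j(\gamma_j)\|^2)\le6\E\Psi(\|w_j(x_j)\|^2)$. The total error is thus at most $C\epsilon+o(1)$, and $\epsilon$ is arbitrary.

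(ii) For a unit vector $t$, let $S=\sum_j(t^\top\ell_j)^2+\sum_{j<l}(t^\top b_{jl})^2$. Then $\E S=t^\top\Var(W(x))t$. Let $\E_j$ denote expectation given $x_1,\dots,x_j$. Only terms involving $x_j$ contribute to the martingale difference $D_j=\E_jS-\E_{j-1}S$. So $|D_j|\le\E_jY_j+\E_{j-1}Y_j$, and $\E\Psi(|D_j|)\le C\E\Psi(Y_j)$.

The function $\varphi(s)=\sqrt{1+s^2}-1$ has $|\varphi'|\le1$ and $|\varphi''|\le1$. Hence $\varphi(s+D)\le\varphi(s)+\varphi'(s)D+2\Psi(|D|)$. Summing over $j$ gives $\E\varphi(S-\E S)\le C\sum_j\E\Psi(Y_j)\to0$. The result follows by polarization.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\varepsilon_1,\dots,\varepsilon_n$ be independent with $\E\varepsilon_j^8\le C$. For every polynomial $p$ of degree at most four,
\[
\Var p(\varepsilon)\le C\sum_{r=1}^4\|\E\nabla^rp(\varepsilon)\|^2,
\]
where $\nabla^rp$ is the array of $r$th derivatives.
\end{lemma}

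\begin{proof}
Define the Appell polynomials by $a_{j,0}=1$, $a_{j,r}'=ra_{j,r-1}$, and $\E a_{j,r}(\varepsilon_j)=0$ for $r\ge1$. The products $a_\alpha(x)=\prod_ja_{j,\alpha_j}(x_j)$ form a basis for polynomials. They satisfy $\E\partial^{\alpha'}a_\alpha(\varepsilon)=\alpha!\,\IF(\alpha=\alpha')$. Hence
\[
p=\sum_{|\alpha|\le4}\frac{\E\partial^\alpha p(\varepsilon)}{\alpha!}\,a_\alpha .
\]
The variables $a_\alpha(\varepsilon)$ with $|\alpha|\le4$ have bounded second moments. They are orthogonal unless their multi-indices have the same support, and at most six such multi-indices share a support. The bound follows.
\end{proof}

\end{document}
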